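# Jacobians that do not descend up to isogeny: all genera and all Galois extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L/K$ be a Galois extension of number fields. We study curves over $L$ that are isomorphic to all their conjugates, but whose Jacobian is not isogenous to a base change from $K$. Ancona, Frăţilă and Vezzani constructed such curves for $\mathbb Q(\sqrt p)/\mathbb Q$ in genus $g$, when $p\equiv g\equiv1 \pmod 4$ and $p\nmid g+1$. We show that such curves exist for every nontrivial Galois extension. We determine exactly which extensions have hyperelliptic examples in every genus $g\ge2$; all quadratic extensions do. We also construct examples whose Jacobian does not descend even up to isogeny over $\overline{\mathbb Q}$. Among quadratic fields, this is possible for every field except $\mathbb Q(\sqrt2)$.

## 1. Introduction

Throughout, $L/K$ is a Galois extension of number fields in $\overline{\mathbb Q}$, with group $G$. We write $\Gamma_F$ for the absolute Galois group of $F$. Curves are smooth, projective and geometrically connected. A curve of genus at least $2$ is *hyperelliptic* if it is a double cover of $\mathbb P^1$ over $\overline{\mathbb Q}$. We write $J(C)$ for the Jacobian, and $\operatorname{End}^0(A)$ for the $\mathbb Q$-algebra of endomorphisms of $A$ over its base field.

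Let $K\subseteq F\subseteq L$. An abelian variety $A/L$ *descends to $F$ up to isogeny* if it is $L$-isogenous to $(A_0)_L$ for some abelian variety $A_0/F$. It *descends geometrically to $F$* if such an isogeny exists over $\overline{\mathbb Q}$.

We call a curve $C/L$

- *invariant* if ${}^\sigma C\cong C$ over $L$ for all $\sigma\in G$;
- *obstructed* if it is invariant and $J(C)$ does not descend to $K$ up to isogeny;
- *geometrically obstructed* if it is invariant and $J(C)$ does not descend geometrically to $K$.

Each condition implies the preceding one.

### Previous results

The best result I know of in unbounded genus is the following. It is proved with $p$-adic periods.

**Theorem** (Ancona–Frăţilă–Vezzani [AFV, Theorem 1.1]). *Let $p$ be a prime, with $p\equiv g\equiv1\pmod4$ and $p\nmid g+1$. For infinitely many $a\in\mathbb Q(\sqrt p)$, the curve $C_a:y^2=x^{2g+2}-a$ is obstructed for $\mathbb Q(\sqrt p)/\mathbb Q$.*

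These curves are all twists of one curve over $\mathbb Q$. So they give a single $\overline{\mathbb Q}$-isogeny class in each genus, and none is geometrically obstructed.

Ribet [R] gave the cohomological criterion for descent up to isogeny. For abelian surfaces isogenous to their conjugates, see [GQ] and [FFG].

More is known about descent up to *isomorphism*. There are Shimura's examples in even genus [Sh], Mestre's obstruction in genus two [M], and the hyperelliptic obstructions of [LRS]. There are also the general constructions of Couveignes–Hallouin [CH] and Bragg–Lieblich [BL]. However, the Jacobian of a curve with no model over $K$ can still descend up to isogeny (Remark 6.1).

### New results

In Theorems A and B and Proposition 3.1, "infinitely many curves" means that their Jacobians lie in infinitely many $\overline{\mathbb Q}$-isogeny classes.

**Theorem A.** *Let $L/K$ be any quadratic extension of number fields.*

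1. *For every $g\ge2$ there are infinitely many obstructed curves of genus $g$ of the form $y^2=h(x)$. If $-1\notin N_{L/K}(L^\times)$, they can be chosen geometrically obstructed.*
2. *Let $g\geq1$. An obstructed curve of genus $g$ with $L$-simple Jacobian exists if and only if $g$ is even or $-1\in N_{L/K}(L^\times)$. In that case there are infinitely many of the form $y^2=h(x)$ with $\operatorname{End}(J(C)_{\overline{\mathbb Q}})=\mathbb Z$.*

*In particular, obstructed curves of genus one exist exactly when $-1$ is a norm.*

The curves in (1) come in explicit families. Write $L=K(\sqrt\delta)$, and take $f=\sum_{j=0}^{2m}a_jx^j\in L[x]$ with $a_{2m-j}=(-1)^j\bar a_j$. For all $f$ outside a thin subset of this $K$-vector space, one can take
$$y^2=f(x)\quad(g\text{ even},\ m=g+1),\qquad y^2=f(\sqrt\delta\,x^2)\quad(g\text{ odd},\ m=\tfrac{g+1}2).\tag{1}$$

**Theorem B.** *For any Galois extension $L/K$ of number fields, the following are equivalent.*

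1. *For every $g\ge2$ there are infinitely many obstructed hyperelliptic curves of genus $g$.*
2. *For every sufficiently large $g$, some invariant hyperelliptic curve of genus $g$ has no model over $K$.*
3. *Either $H^2(G,\mu_2)\ne0$, or $\mu_3\subset K$ and $H^2(G,\mu_3)\to H^2(G,L^\times)$ is not injective.*

If we allow arbitrary curves, no condition on the extension is needed.

**Theorem C.** *Let $L/K$ be any nontrivial Galois extension of number fields. There are invariant curves $C/L$ of arbitrarily large genus such that, for every field $F$ with $K\subseteq F\subsetneq L$:*

1. *$J(C)$ does not descend to $F$ up to isogeny;*
2. *$J(C)$ does not descend geometrically to $F$, provided that the inflation map $H^2(\operatorname{Gal}(L/F),\mathbb Z/n)\to H^2(\Gamma_F,\mathbb Z/n)$ is nonzero for some $n$.*

**Corollary D.**

1. *Geometrically obstructed curves exist if a real place of $K$ becomes complex in $L$. They also exist if the order of some inertia group of $L/K$ is not a power of the residue characteristic.*
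2. *Suppose $G$ is cyclic, with faithful character $\psi:G\to\mathbb Q/\mathbb Z$. They exist if and only if $\psi\notin n\operatorname{Hom}(\Gamma_K,\mathbb Q/\mathbb Z)$ for some $n\geq1$.*
3. *Suppose $K=\mathbb Q$ and $G$ is abelian. They exist if and only if $L$ is not contained in the cyclotomic $\widehat{\mathbb Z}$-extension of $\mathbb Q$. For a quadratic field $L$, they exist if and only if $L\ne\mathbb Q(\sqrt2)$.*

Finally, we treat the family of [AFV] in every genus.

**Theorem E.** *Let $L$ be a quadratic field, $v\in L$ an element of norm $-1$, $g\ge1$ and $n=2g+2$. Let $a\in L^\times$ satisfy $a/\bar a=v^n$ and have valuation $1$ at some prime not dividing $n$. There are infinitely many such $a$. Then $C_a:y^2=x^n-a$ is invariant for $L/\mathbb Q$, and $J(C_a)$ descends to $\mathbb Q$ up to isogeny if and only if*

- *$L=\mathbb Q(\sqrt2)$ and $g\equiv3\pmod4$, or*
- *$L=\mathbb Q(\sqrt p)$ for an odd prime $p$, and $g+1$ is a power of $p$.*

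Thus the quoted theorem of [AFV] holds, with a different choice of the parameters $a$, whenever $p\equiv1\pmod4$ and $g+1$ is not a power of $p$.

**Sources of the methods.** We use Ribet's cocycle in place of periods. The first family in (1) is Shimura's, and the twisting in Proposition 3.1(b) is familiar from the theory of $\mathbb Q$-curves. Those two cases only combine known constructions with Hilbert irreducibility. Determinants of holomorphic forms, which we use for Theorem A(2), also appear in [AFV].

The main geometric input for Theorem C is Proposition 5.1. It uses the Godeaux–Serre construction [S1], as [BL] does. To this we add an equivariant version of the computation of endomorphisms of hyperplane sections by Ciliberto and van der Geer [CG].

## 2. Three lemmas

For $\sigma\in G$, a *$\sigma$-semilinear automorphism* of an $L$-variety $X$ is an $L$-isomorphism $\varphi:{}^\sigma X\to X$. These form a group under $\varphi\psi=\varphi\circ{}^\sigma\psi$, and this group maps to $G$. Semilinear quasi-isogenies of an abelian variety are defined in the same way. We use two descent criteria.

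- A projective variety has a model over $K$ if and only if the map from its group of semilinear automorphisms to $G$ has a homomorphic section (Galois descent).
- An abelian variety descends to $K$ up to isogeny if and only if the same holds for its group of semilinear quasi-isogenies [R, §8].

Given an extension of finite groups
$$1\to N\to E\to G\to1,\tag{2}$$
a *semilinear action* of $E$ is a homomorphism over $G$ from $E$ to the group of semilinear automorphisms. Such an action on a curve makes the curve invariant, and induces a semilinear action on its Jacobian.

If $\gamma$ is an automorphism of a field $M\supseteq L$ extending $\sigma$, a $\sigma$-semilinear automorphism $\varphi$ of $X$ gives a $\gamma$-semilinear automorphism of $X_M$. We denote it by $(\varphi,\gamma)$.

**Lemma 2.1 (obstruction).** *Let $E$ act semilinearly on an abelian variety $A/L$, and suppose that $N$ spans $\operatorname{End}^0(A)$. Let $H\le G$, with preimage $E_H\le E$ and fixed field $F$. Let $\chi:N\to\mathbb Z/n$ be a homomorphism invariant under conjugation by $E_H$. Suppose there is a ring homomorphism*
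$$\theta:\operatorname{End}^0(A)\to\mathbb Q(\zeta_n)\quad\text{with}\quad\theta(\nu)=\zeta_n^{\chi(\nu)}\text{ for }\nu\in N.$$
*Let $c\in H^2(H,\mathbb Z/n)$ be the class of the pushout of $E_H$ along $\chi$.*

*(a) If $A$ descends to $F$ up to isogeny, then $c=0$.*

*(b) If $\operatorname{End}^0(A_{\overline{\mathbb Q}})=\operatorname{End}^0(A)$ and $A$ descends geometrically to $F$, then $c$ inflates to zero in $H^2(\Gamma_F,\mathbb Z/n)$.*

*Proof.* Choose a finite Galois extension $M/F$, containing $L$, over which the isogeny is defined. In case (a) take $M=L$. In both cases $N$ spans $\operatorname{End}^0(A_M)$. Put $\Gamma=\operatorname{Gal}(M/F)$. There are $\gamma$-semilinear quasi-isogenies $\psi_\gamma$ of $A_M$, for $\gamma\in\Gamma$, with $\psi_\gamma\psi_{\gamma'}=\psi_{\gamma\gamma'}$.

Choose a set-theoretic section $s:H\to E_H$ and put $e_\gamma=(s(\gamma|_L),\gamma)$. Then $e_\gamma e_{\gamma'}=\nu(\gamma,\gamma')e_{\gamma\gamma'}$ with $\nu(\gamma,\gamma')\in N$. The cocycle $\chi\circ\nu$ represents the inflation of $c$ to $\Gamma$.

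Write $\psi_\gamma=r_\gamma e_\gamma$ with $r_\gamma\in\operatorname{End}^0(A)^\times$. Then
$$r_{\gamma\gamma'}=r_\gamma\,(e_\gamma r_{\gamma'}e_\gamma^{-1})\,\nu(\gamma,\gamma').$$
The map $\theta$ is invariant under conjugation by $e_\gamma$, because this holds on the spanning set $N$. Applying $\theta$ shows that $\zeta_n^{\chi\circ\nu}$ is a coboundary in the trivial $\Gamma$-module $\mathbb Q(\zeta_n)^\times$.

This abelian group is free modulo torsion. Its torsion subgroup is $\mu_n$ for even $n$, and $\mu_n\times\{\pm1\}$ for odd $n$. So $\mu_n$ is a direct factor, and $\chi\circ\nu$ is already a coboundary in $\mathbb Z/n$. ∎

The next lemma is the specialization argument of Serre and Noot [N]. For thin sets see [S3, Chapter 3].

**Lemma 2.2 (specialization).** *Let $U$ be a dense open subset of a projective space over $K$. Let $L'/K$ be a finite extension, $\mathcal A\to U_{L'}$ an abelian scheme, and $\eta$ the generic point of $U_{L'}$.*

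*(a) For $b\in U(K)$ outside a thin set, specialization gives isomorphisms*
$$\operatorname{End}^0(\mathcal A_\eta)\cong\operatorname{End}^0(\mathcal A_b),\qquad\operatorname{End}^0(\mathcal A_{\bar\eta})\cong\operatorname{End}^0(\mathcal A_{b,\overline{\mathbb Q}}).$$

*(b) Suppose $\mathcal A$ is the Jacobian of a non-isotrivial family of curves. As $b$ runs over the complement of any thin set, the $\mathcal A_b$ lie in infinitely many $\overline{\mathbb Q}$-isogeny classes.*

*Proof.* (a) Let $\Pi$ be the image of $\pi_1(U_{L'})$ acting on the rational Tate module $V_\ell$. It is a compact $\ell$-adic Lie group. By Hilbert irreducibility for such groups [S2, §10.6], the Galois image at $b$ equals $\Pi$ outside a thin subset of $U(L')$. That subset meets $U(K)$ in a thin set [S3, Proposition 3.2.1].

Now apply Faltings' theorem on endomorphisms over finitely generated fields of characteristic zero [FW, Chapter VI]. After tensoring with $\mathbb Q_\ell$, both algebras in the first pair become the commutant of $\Pi$. Both algebras in the second pair become the union of the commutants of the open subgroups of $\Pi$.

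(b) If $\mathcal A_{\bar\eta}$ were isogenous to an abelian variety defined over $\overline{\mathbb Q}$, it would itself be defined over $\overline{\mathbb Q}$, together with its polarization. By Torelli's theorem the family would then be isotrivial.

Fix $A'/\overline{\mathbb Q}$, and apply (a) to $\mathcal A\times A'$ after enlarging $L'$. Outside a thin set, a quasi-isogeny between $\mathcal A_{b,\overline{\mathbb Q}}$ and $A'$ would lift to the generic fibre together with its inverse. We have just excluded this. So each isogeny class accounts for only a thin set of parameters. Finally, $U(K)$ is not a finite union of thin sets. ∎

**Lemma 2.3 (correspondences).** *Let $\mathcal C\to U$ be a family of curves over a smooth irreducible $\overline{\mathbb Q}$-variety with generic point $\eta$. Let $N$ be a finite group of $U$-automorphisms of $\mathcal C$. Suppose there is a dense open set $W\subseteq\mathcal C\times_U\mathcal C$ such that:*

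*(i) the complement of $W_\eta$ in $\mathcal C_\eta\times\mathcal C_\eta$ is a union of graphs of elements of $N$ and fibres of the two projections;*

*(ii) $\operatorname{Pic}W$ is generated by pullbacks from the two factors $\mathcal C$.*

*Then $N$ spans $\operatorname{End}^0(J(\mathcal C_\eta))$.*

*Proof.* Since $W$ is smooth, $\operatorname{Pic}W\to\operatorname{Pic}W_\eta$ is surjective. So $\operatorname{Pic}(\mathcal C_\eta\times\mathcal C_\eta)$ is generated by the graphs and by pullbacks from the factors. As correspondences, the pullbacks act as zero on the Jacobian.

Every endomorphism of $J(\mathcal C_\eta)$ is induced by a divisor on $\mathcal C_{\bar\eta}\times\mathcal C_{\bar\eta}$. The sum of the Galois conjugates of this divisor is defined over $\eta$, and it induces a positive multiple of the endomorphism. ∎

## 3. Hyperelliptic constructions

When $\mu_n\subset K$, let $\beta:H^2(G,\mu_n)\to H^2(G,L^\times)\subseteq\operatorname{Br}K$ be the natural map.

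**Proposition 3.1.**

*(a) Let $0\ne c\in H^2(G,\mu_2)$. For every $g\ge2$ there are infinitely many obstructed hyperelliptic curves of genus $g$. They can be chosen geometrically obstructed if $\beta(c)\ne0$, and with $\operatorname{End}(J_{\overline{\mathbb Q}})=\mathbb Z$ if $g$ is even.*

*(b) Let $0\ne c\in H^2(G,\mu_2)$ with $\beta(c)=0$. For every $g\ge1$ there are infinitely many obstructed curves $y^2=h(x)$ of genus $g$ with $\operatorname{End}(J_{\overline{\mathbb Q}})=\mathbb Z$.*

*(c) Suppose $\mu_3\subset K$, and let $0\ne c\in H^2(G,\mu_3)$ with $\beta(c)=0$. For every $g\ge2$ there are infinitely many obstructed hyperelliptic curves of genus $g$.*

*Proof.* Let $E$ be the central extension of $G$ by $N=\mu_n$ with class $c$, where $n=2$ or $3$. In each case we construct a family of curves, parametrized by an open subset $U$ of an affine space over $K$. The fibres at points of $U(K)$ will carry semilinear $E$-actions. We then verify the hypotheses of Lemma 2.1 outside a thin set, with $H=G$ and $\chi$ an isomorphism. In every family the cross-ratios of the branch points vary, so Lemma 2.2(b) gives infinitely many isogeny classes.

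We use the following fact.

(∗) *If a family contains, over $\overline{\mathbb Q}$, every double cover of $\mathbb P^1$ of a given genus $\ge1$, then its geometric generic Jacobian has endomorphism ring $\mathbb Z$.*

Indeed, specialization of endomorphisms is injective, so one such fibre suffices. In genus one take a curve without complex multiplication. In higher genus take $y^2=h(x)$, where $h\in\mathbb Q[x]$ has degree at least $5$ and full symmetric Galois group [Z].

**(a)** Let $z$ generate $N$. Semilinear representations of $E$ on which $z=-1$ are the modules over the crossed product algebra of $L/K$ with cocycle $c$. This central simple $K$-algebra has period dividing $2$. Since $K$ is a number field, its index also divides $2$. The $L$-dimension of its simple module equals its index. So there is a two-dimensional semilinear representation $V=Lx_0\oplus Lx_1$ on which $z=-1$.

The action of $E$ on $\operatorname{Sym}^{2m}V$ factors through $G$. By Galois descent,
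$$\mathcal F_m=(\operatorname{Sym}^{2m}V)^G$$
is a $K$-form of the space of binary forms of degree $2m$. For squarefree $f\in\mathcal F_m$ consider the curve of genus $m-1$
$$Y_f:\ y^2=f(x_0,x_1)\quad\text{in }\mathbb P(1,1,m).$$
Let $E$ act through $V$, fixing $y$. Since $(-x_0:-x_1:y)=(x_0:x_1:(-1)^my)$, the element $z$ acts on $J(Y_f)$ as $(-1)^m$.

*Even $g$.* Take $C=Y_f$ with $m=g+1$. By (∗) and Lemma 2.2, $\operatorname{End}(J(C)_{\overline{\mathbb Q}})=\mathbb Z$ outside a thin set. As $z=-1$, we take $\theta$ to be the identity of $\mathbb Q$.

*Odd $g\ge3$.* Put $m=(g+1)/2\geq2$ and fix a squarefree $q\in\mathcal F_1$. For $f\in\mathcal F_m$ with $qf$ squarefree, consider the biquadratic cover of $\mathbb P^1$
$$C:\quad y^2=f(x_0,x_1),\qquad w^2=q(x_0,x_1).$$
Let $E$ act through $V$, fixing $y$ and $w$. The three intermediate double covers $Y_q,Y_f,Y_{qf}$ have genera $0,m-1,m$. So $C$ is hyperelliptic of genus $2m-1=g$, and there is an $E$-equivariant isogeny
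$$J(C)\to J(Y_f)\times J(Y_{qf}).$$

Fact (∗) applies to both factors. For the second, note that any two points of $\mathbb P^1$ can be moved to the roots of $q$. The two factors have different positive dimensions. Hence, outside a thin set,
$$\operatorname{End}^0(J(C)_{\overline{\mathbb Q}})=\mathbb Q\times\mathbb Q,\qquad z=\big((-1)^m,(-1)^{m+1}\big).$$
This algebra is spanned by $1$ and $z$. Let $\theta$ be the projection onto the factor where $z=-1$.

In both parities, Lemma 2.1(a) shows that $C$ is obstructed. The inflation of $c$ to $H^2(\Gamma_K,\mu_2)=\operatorname{Br}(K)[2]$ is $\beta(c)$. So Lemma 2.1(b) gives the assertion about geometric obstruction.

**Preparation for (b) and (c).** Choose a set-theoretic section $s:G\to E$, with cocycle $c(\sigma,\tau)$. As $\beta(c)=0$, we can write $c(\sigma,\tau)=\lambda_\sigma\,\sigma(\lambda_\tau)\,\lambda_{\sigma\tau}^{-1}$ with $\lambda_\sigma\in L^\times$. Setting $s(\sigma)t=\lambda_\sigma t$ defines a semilinear representation $Lt$ of $E$, on which $\mu_n$ acts by scalars. By Hilbert 90 there is $a\in L^\times$ such that $at^n$ is $E$-invariant.

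**(b)** Take $C:ay^2=h(x)$, with $h\in K[x]$ squarefree of degree $2g+1$. Let $E$ fix $x$ and act on $y$ as on $t$. The generator of $N$ is the hyperelliptic involution. Conclude as in the even case of (a).

**(c)** Choose $\epsilon\in\{0,1\}$ and $r\ge2$ with $3r+\epsilon\in\{2g+1,2g+2\}$. Let $h\in K[X]$ be squarefree of degree $r$, with $h(0)\ne0$. Let $C$ be the smooth projective model of
$$y^2=(ax^3)^\epsilon\,h(ax^3).$$
It has genus $g$. Let $E$ fix $y$ and act on $x$ as on $t$.

We apply Lemma 2.3 to this family over $\overline{\mathbb Q}$, with the group of the six automorphisms $(x,y)\mapsto(\zeta x,\pm y)$, $\zeta\in\mu_3$. Let $W$ consist of the pairs of affine points $(x,y),(x',y')$ on a common fibre with $xx'\ne0$ and $x^3\ne x'^3$. Condition (i) holds. On $W$, the two curve equations can be solved uniquely for the two lowest coefficients of $h$. So $W$ is isomorphic to an open subset of an affine space, and $\operatorname{Pic}W=0$.

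The hyperelliptic involution acts as $-1$. So the endomorphism algebra of the generic Jacobian over $\overline{\mathbb Q}(U)$, and therefore over $L(U)$, is spanned by $N=\mu_3$. By Lemma 2.2, outside a thin set $\operatorname{End}^0(J(C))$ is a quotient of $\mathbb Q[N]=\mathbb Q\times\mathbb Q(\zeta_3)$. Since $N$ acts faithfully on $J(C)$, this quotient includes the factor $\mathbb Q(\zeta_3)$. Let $\theta$ be the projection onto that factor and apply Lemma 2.1(a). ∎

This proves (3)⇒(1) in Theorem B.

**Proof of Theorem A.** Let $c$ be the nonzero class in $H^2(\mathbb Z/2,\mu_2)$. Then $\beta(c)$ is the class of $-1$ in $H^2(G,L^\times)=K^\times/N_{L/K}L^\times$. So Proposition 3.1(a) and (b) give all the existence statements, once we check the shape of the equations.

Here $E=\langle\varphi\rangle$ is cyclic of order $4$, and we may take $\varphi x_0=x_1$, $\varphi x_1=-x_0$. Setting $x_1=1$ identifies $\mathcal F_m$ with the polynomials satisfying $x^{2m}\bar f(-1/x)=f(x)$, that is, $a_{2m-j}=(-1)^j\bar a_j$. We may take $q=x_0x_1/\sqrt\delta$. Then $w^2=q$ reads $x=\sqrt\delta\,w^2$. This gives the equations (1).

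It remains to prove necessity in part (2) of the theorem. Let $C$ be obstructed of odd genus $g$, with $J=J(C)$ simple over $L$. An isomorphism between $C$ and its conjugate gives a semilinear automorphism $\varphi$ of $J$ preserving the polarization. It has finite order. After replacing it by an odd power, we may assume its order is $2^{k+1}$. We have $k\ge1$, since otherwise $J$ would descend.

Put $u=\varphi^2$. Since $\operatorname{End}^0(J)$ is a division algebra, $u^{2^{k-1}}=-1$. Let $\omega$ be a basis of $\bigwedge^gH^0(J,\Omega^1)$, and write $\varphi\omega=\lambda\omega$. By semilinearity, $u\omega=N_{L/K}(\lambda)\,\omega$. Therefore
$$-1=(-1)^g=N_{L/K}\big(\lambda^{2^{k-1}}\big).\qquad∎$$

## 4. End of the proof of Theorem B

The implication (1)⇒(2) is immediate. The implication (2)⇒(3) follows from the next proposition, which applies to infinitely many $g$.

**Proposition 4.1.** *Suppose condition (3) of Theorem B fails. Let $g\geq2$ be even, with $g\equiv1\pmod\ell$ for every odd prime $\ell$ dividing $|G|$. Then every invariant hyperelliptic curve $C/L$ of genus $g$ has a model over $K$.*

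*Proof.* The group of semilinear automorphisms of $C$ is finite and surjects onto $G$. The hyperelliptic involution $\iota$ is central in it. Let $E$ be a minimal subgroup that surjects onto $G$, and let $N$ be the kernel of $E\to G$. It suffices to show that $N=1$. By minimality:

(M) *If $N'\subsetneq N$ is normal in $E$, then $E/N'\to G$ does not split.*

By the Frattini argument, the normalizer in $E$ of a Sylow subgroup $N_\ell$ of $N$ surjects onto $G$. So $N_\ell$ is normal in $E$, and $N=\prod_\ell N_\ell$. By (M) and the Schur–Zassenhaus theorem, $N_\ell=1$ when $\ell\nmid|G|$.

*Step 1: $N_2=1$.* Let $P$ be any $2$-subgroup of $\operatorname{Aut}(C_{\overline{\mathbb Q}})$. The Riemann–Hurwitz formula reads
$$2g-2=|P|(2g'-2)+\sum_i\big(|P|-|P|/e_i\big),$$
where $g'$ is the genus of $C/P$ and the $e_i$ are the orders of cyclic point stabilizers. Since $4\nmid2g-2$, the group $P$ has a cyclic subgroup of index at most $2$.

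Suppose $N_2\ne1$. No subgroup of index $2$ in $N_2$ is normal in $E$. Otherwise some quotient $E/N'$ would be a central extension of $G$ by $\mu_2$. It would split, because $H^2(G,\mu_2)=0$, contradicting (M).

The group $N_2$ is generated by at most two elements, so it has one or three subgroups of index $2$. It must therefore have three, permuted transitively by $E$. They are then all cyclic. A noncyclic $2$-group contains $(\mathbb Z/2)^2$ or the quaternion group $Q_8$, so $N_2$ is one of these two groups.

If $N_2\cong(\mathbb Z/2)^2$, then $\iota\notin N_2$, because $\iota$ is central. Then $N_2\times\langle\iota\rangle\cong(\mathbb Z/2)^3$ has no cyclic subgroup of index at most $2$. This is a contradiction.

If $N_2\cong Q_8$, consider the conjugation map $E\to\operatorname{Aut}(Q_8)=\operatorname{Inn}(Q_8)\rtimes S_3$. The group $N_2$ maps onto $\operatorname{Inn}(Q_8)$. So the preimage $E'$ of $S_3$ is a proper subgroup with $N_2E'=E$. This contradicts minimality.

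*Step 2: the odd part.* Let $\tau\in N$ have odd prime order $\ell$. It acts with order $\ell$ on $C_{\overline{\mathbb Q}}/\iota=\mathbb P^1$, with two fixed points. Let $j\in\{0,1,2\}$ be the number of these that are branch points. Since $\ell$ divides $|G|$, we have $j\equiv2g+2\equiv4\pmod\ell$. This forces $\ell=3$ and $j=1$.

So if $N\neq1$, it is a $3$-group embedded in $\mathrm{PGL}_2(\overline{\mathbb Q})$, hence cyclic of order $3^k$ with $k\ge1$. Its subgroup of order $3$ fixes exactly one Weierstrass point. By uniqueness, this point is $L$-rational and preserved by $E$. The cotangent line $\Lambda$ at this point is a semilinear representation of $E$ on which $N$ acts faithfully. In particular $\mu_3\subset L$.

The group $\operatorname{Ext}(G^{\rm ab},\mu_2)$ injects into $H^2(G,\mu_2)=0$. So $G$ has no quotient of order $2$, and hence $\mu_3\subset K$.

On $\Lambda^{\otimes3^{k-1}}$, the group $N$ acts through an isomorphism $N/N^3\cong\mu_3$. Thus $E/N^3$ is a central extension of $G$ by $\mu_3$, and it acts semilinearly on a line with $\mu_3$ acting by scalars. Choosing a basis of this line exhibits its cocycle as a coboundary in $L^\times$. Since $\beta$ is injective on $H^2(G,\mu_3)$ by hypothesis, the extension splits. This contradicts (M). ∎

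## 5. Arbitrary Galois extensions

**Proposition 5.1.** *For every extension (2) of finite groups, there are curves $C/L$ of arbitrarily large genus with a semilinear $E$-action such that*
$$\mathbb Q[N]\longrightarrow\operatorname{End}^0(J(C)_{\overline{\mathbb Q}})$$
*is an isomorphism.*

*Proof. Step 1: a surface.* Let $V=L\otimes_KK[E]^{\oplus6}$, with the diagonal semilinear action of $E$. Each eigenspace of a nontrivial element of $N$ has dimension at most $\frac12\dim V$. So the locus $Z\subset\mathbb P(V)$ where $N$ does not act freely has codimension at least $3$.

The quotient $X=\mathbb P(V)/E$ is a projective $K$-variety, and $X_L=\mathbb P(V)/N$ by Galois descent. The quotient map $\pi:\mathbb P(V)\to X_L$ is étale outside $Z$.

Embed $X$ in a projective space over $K$, and cut it by $\dim X-2$ general $K$-hyperplanes. By Bertini's theorem we obtain a smooth surface $T/K$ with $T_L\cap\pi(Z)=\emptyset$. Then $S=\pi^{-1}(T_L)$ is a smooth $E$-stable surface on which $N$ acts freely. It is a complete intersection in $\mathbb P(V)$. Hence it is geometrically connected and $H^1(S,\mathcal O_S)=0$.

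*Step 2: the curves.* Let $B=|\mathcal O_T(m)|$, a projective space over $K$. For $b\in B$, let $D_b\subset T$ be the corresponding divisor and $C_b$ its preimage in $S$. Let $U\subset B$ be the open set where $D_b$ is smooth.

For $b\in U$, the divisor $C_b$ is smooth because it is étale over $D_b$. It is geometrically connected because it is ample on $S$. For $b\in U(K)$ it is $E$-stable.

The genus $g'$ of $D_b$ tends to infinity with $m$, and we assume $g'\ge2$. Since $N$ acts freely, the Lefschetz fixed point formula gives
$$H_1(C_b(\mathbb C),\mathbb Q)\cong\mathbb Q^2\oplus\mathbb Q[N]^{2g'-2}.$$
So $\mathbb Q[N]$ injects into $\operatorname{End}^0(J(C_b))$. By Lemma 2.2(a), it remains to show that $N$ spans the endomorphism algebra of the geometric generic Jacobian.

From now on we work over $\overline{\mathbb Q}$. Let $\eta$ be the generic point of $B$, and put $J_\eta=J(C_\eta)$.

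*Step 3: $N$ spans $\operatorname{End}^0(J_\eta)$.* Let
$$\Omega=\{(s,s')\in S\times S:\pi(s)\ne\pi(s')\}.$$
Its complement is the union of the graphs of the elements of $N$, which has codimension $2$. Since $H^1(S,\mathcal O_S)=0$,
$$\operatorname{Pic}\Omega=\operatorname{Pic}(S\times S)=\operatorname{Pic}S\oplus\operatorname{Pic}S.$$

Two distinct points of $T$ impose independent conditions on the very ample system $B$. Therefore
$$I=\{(s,s',b)\in\Omega\times B:s,s'\in C_b\}$$
is a projective subbundle of $\Omega\times B$ over $\Omega$. So $\operatorname{Pic}I$ is generated by the two copies of $\operatorname{Pic}S$ and by $\mathcal O_B(1)$. The open subset $W=I\cap(\Omega\times U)$ then satisfies both hypotheses of Lemma 2.3, which proves the claim.

*Step 4: every endomorphism of $J_{\bar\eta}$ is defined over $\eta$.* The absolute Galois group of $\overline{\mathbb Q}(B)$ acts on $\operatorname{End}^0(J_{\bar\eta})$ through a finite quotient.

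At the generic point of any prime divisor of $B$, the curve $D_b$ is smooth or has one ordinary double point. This is because a general line in $B$ is a Lefschetz pencil [SGA7, Exposé XVII]. The étale cover $C_b$ is then smooth or nodal, so $J_\eta$ has semistable reduction along that divisor. Hence the inertia group acts unipotently on $V_\ell(J_\eta)$ [SGA7, Exposé IX].

It follows that inertia acts unipotently on $\operatorname{End}^0(J_{\bar\eta})\otimes\mathbb Q_\ell\subseteq\operatorname{End}(V_\ell)$. It also acts through a finite group, so it acts trivially.

The field of definition of the endomorphisms is therefore unramified in codimension one on $B$. By purity of the branch locus it defines a finite étale cover of $B$. This cover is trivial, because projective space is simply connected. Together with Step 3, this completes the proof. ∎

**Proof of Theorem C.** Make a finite list of triples $(H_i,n_i,c_i)$, with $H_i\le G$ and $c_i\in H^2(H_i,\mathbb Z/n_i)$, as follows.

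- For each subgroup $H$ of prime order $\ell$, include a nonzero class in $H^2(H,\mathbb Z/\ell)$.
- For each field $F$ satisfying the hypothesis in part (2) of the theorem, include a class on $\operatorname{Gal}(L/F)$ with nonzero inflation.

Put $N=\bigoplus_i\operatorname{Coind}_{H_i}^G\mathbb Z/n_i$. Let $\chi_i:N\to\mathbb Z/n_i$ be the projection to the $i$-th summand followed by evaluation at $1$. It is $H_i$-invariant. By Shapiro's lemma there is a class in $H^2(G,N)$ whose restriction to $H_i$ is mapped to $c_i$ by $\chi_i$, for every $i$.

Let $E$ be the corresponding extension, and take $C$ from Proposition 5.1. Then
$$\operatorname{End}^0(J(C))=\operatorname{End}^0(J(C)_{\overline{\mathbb Q}})=\mathbb Q[N].$$
So each character $\zeta_{n_i}^{\chi_i}$ extends to a ring homomorphism, and Lemma 2.1 applies to every triple.

Lemma 2.1(b) gives the second assertion. Lemma 2.1(a) shows that $J(C)$ does not descend up to isogeny to $L^H$ for any $H$ of prime order. Every intermediate field $F\ne L$ lies in such a field $L^H$. This gives the first assertion. ∎

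**Proof of Corollary D.** All characters of Galois groups are understood to be continuous. Suppose that, for some intermediate field $F$, a character $\psi:\operatorname{Gal}(L/F)\to\mathbb Q/\mathbb Z$ does not lie in $n\operatorname{Hom}(\Gamma_F,\mathbb Q/\mathbb Z)$. Consider its image under the connecting map of
$$0\to\mathbb Z/n\to\mathbb Q/\mathbb Z\xrightarrow{\,n\,}\mathbb Q/\mathbb Z\to0.$$
This is a class in $H^2(\operatorname{Gal}(L/F),\mathbb Z/n)$ with nonzero inflation. Theorem C then gives invariant curves whose Jacobians do not descend geometrically to $F$, and hence not to $K$.

(1) Choose a subgroup of prime order in the given inertia group. At a finite place, choose its order different from the residue characteristic. Let $F$ be its fixed field and $\psi$ a faithful character of it.

Local reciprocity turns $\psi$ into a character of $F_v^\times$ at the corresponding place $v$. If $v$ is real, this character is nontrivial on $-1$. If $v$ is finite, it is nontrivial on the units and trivial on the principal units. In both cases it is nontrivial on a root of unity, of order $n$ say. So $\psi$ is not divisible by $n$.

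(2) Sufficiency was shown above. Conversely, suppose $\psi$ is divisible by every $n$. Let $m=|G|$, and let $\sigma$ be the generator with $\psi(\sigma)=1/m$.

If $C$ is invariant of positive genus, $J(C)$ has a $\sigma$-semilinear automorphism $\varphi$ preserving the polarization. It has finite order, say $mn$. Choose $\psi'$ with $n\psi'=\psi$, and let $M\supseteq L$ be the fixed field of $\ker\psi'$.

For $\gamma\in\operatorname{Gal}(M/K)$ write $\psi'(\gamma)=j/mn$. Then $\gamma|_L=\sigma^j$, and $\gamma\mapsto(\varphi^j,\gamma)$ is a descent datum on $J(C)_M$. So $J(C)$ descends geometrically to $K$.

(3) We have $\operatorname{Gal}(\mathbb Q^{\rm ab}/\mathbb Q)=\widehat{\mathbb Z}^\times\cong\Delta\times\widehat{\mathbb Z}$, where $\Delta$ is the closure of the torsion subgroup. The fixed field $\mathbb Q_\infty$ of $\Delta$ is the cyclotomic $\widehat{\mathbb Z}$-extension.

If $L\not\subset\mathbb Q_\infty$, some character of $G$ is nontrivial on an element of $\widehat{\mathbb Z}^\times$ of finite order $n$. That character is not divisible by $n$, so geometrically obstructed curves exist.

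If $L\subset\mathbb Q_\infty$, then $G$ is cyclic and its characters lie in the divisible group $\operatorname{Hom}(\widehat{\mathbb Z},\mathbb Q/\mathbb Z)$. By (2) there are no such curves.

The only quadratic subfield of $\mathbb Q_\infty$ is $\mathbb Q(\sqrt2)$. ∎

## 6. The curves $y^2=x^{2g+2}-a$

**Proof of Theorem E.** The field $L$ is real, since it has an element of norm $-1$. As $v^n$ has norm $1$, Hilbert 90 gives $a_0$ with $a_0/\bar a_0=v^n$. Multiplying $a_0$ by any sufficiently large rational prime gives an admissible $a$.

The map
$$\varphi:C_{\bar a}\to C_a,\qquad(x,y)\mapsto(vx,v^{g+1}y)$$
is an isomorphism, so $C_a$ is invariant. Its square as a semilinear automorphism is
$$u:(x,y)\mapsto(-x,(-1)^{g+1}y).$$

*The endomorphism algebra.* Put $J=J(C_a)$. For $\zeta\in\mu_n$, let $[\zeta]$ be the automorphism of $J_{\overline{\mathbb Q}}$ induced by $(x,y)\mapsto(\zeta x,y)$. Consider the forms $x^{j-1}dx/y$ for $1\le j\le g$, and their complex conjugates. They show that the characters of $\mu_n$ occurring in $H_1(C_a(\mathbb C),\mathbb C)$ are those of order greater than $2$, each occurring once. So the $[\zeta]$ generate the algebra
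$$R=\prod_{d\mid n,\ d>2}\mathbb Q(\zeta_d),\qquad[\zeta]=(\zeta^{n/d})_d,$$
and this identification is Galois-equivariant. The module $H_1(C_a(\mathbb C),\mathbb Q)$ is free of rank one over $R$. Hence $R$ is its own centralizer in $\operatorname{End}^0(J_{\overline{\mathbb Q}})$.

Let $\mathfrak q\nmid n$ be a prime at which $a$ has valuation $1$, and let $\alpha^n=a$. The map $(x,y)\mapsto(\alpha x,\alpha^{g+1}y)$ is an isomorphism $C_1\to C_a$ over $\overline{\mathbb Q}$, and $C_1$ has good reduction at $\mathfrak q$.

Some inertia element at $\mathfrak q$ multiplies $\alpha$ by a primitive $n$-th root of unity $\zeta$. Since $\zeta^{g+1}=-1$, this element acts on $V_\ell(J)$ as $-[\zeta]$, for any $\ell$ prime to $\mathfrak q$. Every $L$-endomorphism of $J$ commutes with it, and therefore lies in $R$. Consequently
$$\operatorname{End}^0(J)=R^{\Gamma_L}=\prod_{d\mid n,\ d>2}L_d,\qquad L_d=L\cap\mathbb Q(\zeta_d).$$

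*The descent condition.* The map $\varphi$ intertwines the actions of $\mu_n$ on $C_{\bar a}$ and $C_a$. So conjugation by $\varphi$ acts on each $L_d$ as Galois conjugation $r\mapsto\bar r$. The $d$-component of $u$ is
$$u_d=(-1)^{g+1+n/d}.$$

By Ribet's criterion, $J$ descends up to isogeny if and only if $(r\varphi)^2=r\bar ru$ equals $1$ for some unit $r$ of $\operatorname{End}^0(J)$. The equation $r_d\bar r_d=-1$ has no solution if $L_d=\mathbb Q$. It has the solution $v$ if $L_d=L$. Therefore $J$ descends up to isogeny if and only if
$$L\subset\mathbb Q(\zeta_d)\quad\text{for every }d\mid n,\ d>2,\text{ with }u_d=-1.\tag{3}$$

Suppose $g$ is odd, and let $2^k\ge4$ be the exact power of $2$ dividing $n$. Then $u_d=-1$ exactly when $2^k\mid d$. So (3) says $L\subset\mathbb Q(\zeta_{2^k})$. Since $L$ is real, this means $L=\mathbb Q(\sqrt2)$ and $k\ge3$. The condition $k\geq3$ is equivalent to $g\equiv3\pmod4$.

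Suppose $g$ is even. Then $u_d=-1$ exactly when $d\mid g+1$. So (3) says $L\subset\mathbb Q(\zeta_p)$ for every prime $p\mid g+1$. This forces $g+1$ to be a power of a single odd prime $p$, and $L=\mathbb Q(\sqrt p)$ because $L$ is real. Conversely, if $-1$ is a norm from $\mathbb Q(\sqrt p)$ with $p$ odd, then $p\equiv1\pmod4$, so $\mathbb Q(\sqrt p)\subset\mathbb Q(\zeta_p)$. ∎

**Remark 6.1.** In the two exceptional cases of Theorem E, the curve $C_a$ still has no model over $\mathbb Q$. Indeed, an $L$-automorphism of $C_a$ gives an element $r$ of finite order in the product of real fields $\prod L_d$. So $r\bar r=1$, and $(r\varphi)^2=u\ne1$. Failure of descent up to isogeny is thus strictly stronger than failure of descent for the curve.

## References

[AFV] G. Ancona, D. Frăţilă, A. Vezzani, *Ramified periods and field of definition*, arXiv preprint, April 2025.

[BL] D. Bragg, M. Lieblich, *Murphy's Law for algebraic stacks*, arXiv:2402.00862.

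[CG] C. Ciliberto, G. van der Geer, *On the Jacobian of a hyperplane section of a surface*, in Classification of Irregular Varieties, Lecture Notes in Math. 1515, Springer, 1992.

[CH] J.-M. Couveignes, E. Hallouin, *Global descent obstructions for varieties*, Algebra Number Theory 5 (2011), no. 4.

[FFG] F. Fité, E. Florit, X. Guitart, *Abelian varieties genuinely of $\mathrm{GL}_n$-type*, arXiv:2412.21183.

[FW] G. Faltings, G. Wüstholz et al., *Rational Points*, Vieweg, 1984.

[GQ] X. Guitart, J. Quer, *Modular abelian varieties over number fields*, Canad. J. Math. 66 (2014), 170–196.

[LRS] R. Lercier, C. Ritzenthaler, J. Sijsling, *Explicit Galois obstruction and descent for hyperelliptic curves with tamely cyclic reduced automorphism group*, arXiv:1301.0695.

[M] J.-F. Mestre, *Construction de courbes de genre 2 à partir de leurs modules*, in Effective Methods in Algebraic Geometry, Progr. Math. 94, Birkhäuser, 1991.

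[N] R. Noot, *Abelian varieties—Galois representation and properties of ordinary reduction*, Compositio Math. 97 (1995), 161–171.

[R] K. Ribet, *Abelian varieties over $\mathbb Q$ and modular forms*, arXiv:alg-geom/9208002.

[S1] J.-P. Serre, *Sur la topologie des variétés algébriques en caractéristique $p$*, Symposium Internacional de Topología Algebraica, Mexico, 1958.

[S2] J.-P. Serre, *Lectures on the Mordell–Weil Theorem*, Vieweg, 1989.

[S3] J.-P. Serre, *Topics in Galois Theory*, Jones and Bartlett, 1992.

[SGA7] A. Grothendieck, P. Deligne, N. Katz, *Groupes de monodromie en géométrie algébrique*, Lecture Notes in Math. 288 and 340, Springer, 1972–73.

[Sh] G. Shimura, *On the field of rationality for an abelian variety*, Nagoya Math. J. 45 (1972), 167–178.

[Z] Yu. Zarhin, *Hyperelliptic Jacobians without complex multiplication*, Math. Res. Lett. 7 (2000), 123–132.
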